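# On the ultraviolet fate of α-attractors in the untruncated F(R) flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued from a two-parameter truncation that $\alpha=0$ is an ultraviolet stable fixed point of the non-perturbative flow of $F(R)$ gravity. We study the same flow equation without truncation and with a running Planck mass. When the two Einstein–Hilbert couplings approach a fixed point, the fate of $\alpha$ is decided by one number $\kappa$, fixed by the vacuum energy at that point. Apart from borderline cases, $\alpha/M_P^2\to0$ if and only if $-2<\kappa<4$ for T-models, and $-2<\kappa<2$ for E-models. We find the exact rates. For $-2<\kappa<0$ the attraction is nonlinear and universal: on any finite field range, the flow acts asymptotically on an arbitrary potential as the $\alpha$-attractor rescaling. We also construct trajectories defined for all $R\ge0$ and all higher scales. In a gravity–matter model they have $\alpha/M_P^2\propto\mu^{-(17-\sqrt{241})}$. In pure gravity we obtain trajectories on which $\alpha$ tends to its Starobinsky value instead.

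## I. Introduction

An early era of accelerated expansion explains why the observed universe is so flat and homogeneous. It can be driven by a scalar field on a nearly flat potential, or by an $R^2$ term in the gravitational action [1]. The $\alpha$-attractors [2] are a prominent family of the first kind. Their potential is a fixed function of $\phi/\sqrt\alpha$, and their predictions become insensitive to that function when $\alpha$ is small. They can also be rewritten as $F(R)$ theories [3,4]. It is therefore natural to ask whether quantum gravity drives $\alpha$ to small values.

Narain [5] addressed this question with the flow equation of Ohta, Percacci and Vacca [6,7]. He inserted the reconstructed $F(R)$ of the T-model, held the dimensionless Planck mass constant, and projected onto two Taylor coefficients. He found an ultraviolet (UV) attractive point at $\bar\alpha=\bar m^2=0$, with eigenvalues $-2$ and $-6$, and argued that it is scheme independent. Such a projection does not show that the full equation has solutions with this behaviour.

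Untruncated studies of $F(R)$ flows have concentrated on fixed functions and their linear perturbations [7–10]. Inflationary trajectories have been obtained numerically in a quartic truncation [11] and in scalar–tensor theory [12]. They have also been related to $\alpha$-attractors by identifying the RG scale with the curvature [13]. To our knowledge, the running of $\alpha$ under the untruncated equation has not been determined.

The aim of this paper is to determine it. The main observation is that the flow equation becomes linear at small curvature in the variable $(F')^6$. This gives a sharp criterion for $\alpha\to0$, a nonlinear attraction result for arbitrary potentials, and global trajectories of both kinds.

Section II describes the reconstruction and defines the running parameters. Section III solves the flow, first at the minimum of the potential, then on a finite field range, and then globally. Conclusions are given in Section IV.

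## II. F(R) reconstruction

### A. Parametric form

We work in four dimensions with $M_P^2=(16\pi G)^{-1}$ and $x=\phi/(\sqrt3M_P)$. An Einstein-frame potential $V$ corresponds to the Jordan-frame Lagrangian [5]

$$
R=M_P^{-2}e^{x}(V_x+2V),\qquad F=e^{2x}(V_x+V),\qquad F'=M_P^2e^{x}. \tag{1}
$$

The T- and E-models, normalised to have mass $m$, are

$$
V_T=3\alpha m^2\tanh^2\frac{x}{\sqrt{2a}},\qquad
V_E=\tfrac34\alpha m^2\left(1-e^{-\sqrt{2/a}\,x}\right)^2,\qquad a=\frac{\alpha}{M_P^2}. \tag{2}
$$

The Starobinsky model is $V_E$ with $a=2$.

Since $R_x\propto V_{xx}+3V_x+2V$, the curvature is not monotonic in $x$ when $a$ is small, and $F(R)$ is then multivalued. We therefore describe the theory by a curve $R=\rho(s)$, $F=F(s)$, with a label $s$.

### B. Running parameters

Let $\mu=\mu_0e^t$ be the RG scale and $r=R/\mu^2$. At each scale we set $M_P^2=F'(0)$. The flow generates a vacuum energy $F(0)$, which contributes $-F(0)e^{-2x}$ to $V$. We remove this term and call the remainder $U$, so that

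$$
U_x+2U=M_P^2e^{-x}R,\qquad U(0)=0 . \tag{3}
$$

The running mass is $m^2=U_{\phi\phi}(0)=F'(0)/3F''(0)$, and $\bar m^2=m^2/\mu^2$. With $u_j=\partial_x^jU/\partial_x^2U$ at $x=0$, we define

$$
a_T=-\frac4{u_4},\qquad a_E=\frac{18}{u_3^2}. \tag{4}
$$

These equal $a$ for $V_T$ and $V_E$ respectively. They are functions of the Jordan-frame couplings, so no quantum equivalence of frames is assumed.

The variable adapted to the flow is

$$
h=\tfrac16\left(e^{6x}-1\right)=h_1r+\tfrac12h_2r^2+\tfrac16h_3r^3+\dots,\qquad h_1=\frac1{3\bar m^2}. \tag{5}
$$

Put $z_j=h_j/h_1^j$. Inverting the series gives

$$
h_1r=h-\tfrac12z_2h^2+\tfrac16(3z_2^2-z_3)h^3+\dots,\qquad h=x+3x^2+6x^3+\dots
$$

Substituting in (3), we find

$$
u_3=2-z_2,\qquad u_4=17-13z_2+3z_2^2-z_3 . \tag{6}
$$

Thus the T-model has $z_2=2$ and $z_3=3+4/a$. The E-model has $z_2=2+3\sqrt{2/a}$. Any quadratic $F$ has $z_2=5$ and $z_3=20$.

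## III. RG flows

### A. The flow equation

Let $f=-192\pi^2F$ be the rescaled Euclidean Lagrangian. Ref. [5] uses the opposite sign, which makes no difference in Sections III A–C. A dot denotes $\partial_t$ at fixed $R$. The equation of [6,7] reads

$$
\mu^{-4}\dot f=A(r)\frac{\dot f'}{f'}+B(r)+\frac{C(r)\dot f''+D(r)f''}{E(r)f''+f'/3\mu^2}. \tag{7}
$$

The coefficients are listed in Appendix A. Until Section III D we use only that they are smooth near $r=0$, with

$$
A(0)=5,\qquad C(0)=E(0)=1,\qquad D(0)=6 . \tag{8}
$$

This holds for all endomorphism parameters and for both trace evaluations in [7]. Free matter fields change only $B$.

We take $\rho(s)$ independent of $t$, and put $\chi=f'$ and $S=\mu^{-4}\dot f-B$. Then $f_s=\chi\rho_s$ and $f''=\chi_s/\rho_s$. Clearing the denominator in (7) gives

$$
C\dot\chi_s+D\chi_s=\Big(S-A\frac{\dot\chi}{\chi}\Big)\Big(E\chi_s+\frac{\chi\rho_s}{3\mu^2}\Big). \tag{9}
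$$

By a solution we mean a solution of (9) with $\chi\ne0$, such that $\chi$ is $C^1$ in $t$ with values in $C^3$. This form is regular at the folds $\rho_s=0$. If the last denominator in (7) vanishes, so does its numerator, and the quotient has the finite value $S-A\dot\chi/\chi$. The global solutions of [7] have removable singularities of the same kind.

At each $t$, eq. (7) is a second-order differential equation for $\dot f$, so it leaves two functions of $t$ undetermined. They are normally fixed by a truncation or by conditions at large curvature. We keep them general. Choose a base point $s_*$, mark values there by a star, and set

$$
\sigma(t)=S_*,\qquad \eta(t)=\dot\chi_*/\chi_*,\qquad p(t)=\chi_*/\mu^2 .
$$

Then $\dot p=(\eta-2)p$. Define

$$
h=\tfrac16\left[(\chi/\chi_*)^6-1\right],\qquad \theta=\frac{\dot h}{1+6h}.
$$

For a base point at $R=0$ this agrees with (5).

With $X=\ln(\chi/\chi_*)$ we have

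$$
\frac{\dot\chi}{\chi}=\eta+\theta,\qquad
\frac{\dot\chi_s}{\chi}=\dot X_s+(\eta+\theta)X_s,\qquad
\dot h_s=e^{6X}(\dot X_s+6\theta X_s).
$$

Hence (9) is equivalent to

$$
\dot h_s=P\,h_s+Q\,\frac{\rho_s}{\mu^2}, \tag{10}
$$

where

$$
\begin{aligned}
P&=\frac{ES-D}{C}-\Big(1+\frac{AE}{C}\Big)\eta+\Big(5-\frac{AE}{C}\Big)\theta,\\
Q&=\frac{(S-A\eta)(1+6h)-A\dot h}{3C},\\
S&=\sigma-B(r)+B(r_*)+\frac{p}{\mu^2}\int_{s_*}^s(1+6h)^{1/6}(\eta+\theta)\rho_s\,ds' .
\end{aligned} \tag{11}
$$

The last line follows by integrating $\dot f_s=\dot\chi\rho_s$.

By (8), the coefficient of $\theta$ in $P$ vanishes at $r=0$. This is the reason for the sixth power: it counts the five tensor modes and the one scalar mode. At $r=0$, $h=\dot h=0$ and $S=\sigma$, the functions $P$ and $Q$ reduce to

$$
\lambda=\sigma-6-6\eta,\qquad q=\tfrac13(\sigma-5\eta). \tag{12}
$$

For a base point at $R=0$, write $f=\mu^4(g_0+g_1r+\dots)$. Then $\sigma=\dot g_0+4g_0-B(0)$ and $\eta=2+\dot g_1/g_1$. The two free functions therefore describe the running of the Einstein–Hilbert couplings. We assume that these approach a fixed point at a power rate in $\mu$:

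$$
|\sigma-(16-\kappa)|+|\eta-2|\le\delta e^{-\omega t},\qquad t\ge0,\quad \omega>0 . \tag{H}
$$

This defines $\kappa$. In terms of the limiting vacuum energy,

$$
\kappa=16+B(0)-4g_0(\infty). \tag{13}
$$

Under (H), $p$ has a nonzero limit, $\lambda\to-2-\kappa$ and $q\to(6-\kappa)/3$. The factor

$$
\Theta(t)=\exp\int_0^t(\lambda+2+\kappa)\,dt'
$$

converges to some $\Theta_\infty>0$. Nothing is assumed about the higher couplings.

### B. The flow of α

Take any solution near $R=0$ that satisfies (H) there. Here $\delta$ need not be small. Using $R$ as the label, (10) becomes $\partial_r\dot h=P\,\partial_rh+Q$. The Taylor coefficients of $\dot h$ are $k_j=\dot h_j-2jh_j$.

Expand (11) in $r$. All coefficients below are polynomials in $\sigma,\eta,p$.

- In $S$, the linear term is $(p\eta-B'(0))r$, and the quadratic term is affine in $h_1,k_1$.
- In $P=\lambda+P_1r+P_2r^2+\dots$, the last term of (11) starts at order $r^2$. So $P_1$ contains no $h_j$ or $k_j$, and $P_2$ is affine in $h_1,k_1$.
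- In $Q=q+Q_1r+Q_2r^2+\dots$, the coefficient $Q_1$ is affine in $h_1,k_1$, and $Q_2$ is affine in $h_1,h_2,k_1,k_2$.

The first three orders of the equation are

$$
k_1=\lambda h_1+q,\qquad k_2=\lambda h_2+P_1h_1+Q_1,\qquad k_3=\lambda h_3+2(P_1h_2+P_2h_1+Q_2).
$$

Eliminating $k_1$ and $k_2$ from the right-hand sides gives

$$
\dot h_j=(2j+\lambda)h_j+J_j,\qquad j=1,2,3. \tag{14}
$$

Here $J_1=q$, $J_2$ is a combination of $1$ and $h_1$, and $J_3$ is a combination of $1,h_1,h_1^2,h_2$. The system is closed although nothing has been truncated. It is a scale-dependent counterpart of the recursion that determines fixed-point couplings from the lowest two [14].

With $l_j=2j-2-\kappa$, the solution is

$$
h_j(t)=e^{l_jt}\,\Theta(t)\left[h_j(0)+\int_0^t\frac{e^{-l_jt'}J_j}{\Theta}\,dt'\right]. \tag{15}
$$

We start from a T- or E-model with a fixed value $a_0$, and put $L=h_1(0)=1/3\bar m^2(0)\ge1$. Then $h_j(0)=z_j(0)L^j$. Writing $l^+=\max(l,0)$, eq. (15) gives successively

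$$
|h_1|\le cL(1+t)e^{l_1^+t},\qquad |h_2|\le cL^2(1+t)^2e^{l_2^+t}.
$$

The constant $c$ depends on $a_0$, the coefficient functions, the constants in (H) and a bound on $|p(0)|$. It does not depend on $L$.

It follows that the integral in (15) converges, and is $O(L^{j-1})$, in these ranges:

- for $j=1$ when $\kappa<0$;
- for $j=2$ when $\kappa<2$;
- for $j=3$ when $-4<\kappa<4$.

In those ranges

$$
e^{-l_jt}h_j\to d_j=\Theta_\infty z_j(0)L^j+O(L^{j-1}),\qquad z_1\equiv1 . \tag{16}
$$

For large $L$, both models have $d_1\ne0$ and $d_2\ne0$. The T-model also has $d_3\neq0$ and

$$
3d_2^2-d_1d_3=\Theta_\infty^2L^4\,(9-4/a_0)+O(L^3),
$$

which is nonzero if $a_0\ne4/9$. We now insert these results in (6).

*The case $\kappa\le-2$.* Here $z_2\simeq(d_2/d_1^2)e^{(2+\kappa)t}$. If $\kappa>-4$, then $z_3\simeq(d_3/d_1^3)e^{2(2+\kappa)t}$. If $\kappa\le-4$, eq. (15) gives $h_3=O((1+t)^3e^{2l_1t})$, so $z_3\to0$. In either case $u_3$ and $u_4$ have finite limits. This argument needs only $d_1\neq0$.

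*The case $-2<\kappa<0$.* The same expressions now grow:

$$
u_3\simeq-\frac{d_2}{d_1^2}\,e^{(2+\kappa)t},\qquad
u_4\simeq\frac{3d_2^2-d_1d_3}{d_1^4}\,e^{2(2+\kappa)t}.
$$

*The case $\kappa=0$.* Here $h_1\simeq2t$. Hence $u_3\simeq-d_2e^{2t}/4t^2$ and $u_4\simeq-d_3e^{4t}/8t^3$.

*The case $\kappa>0$, $\kappa\ne6$.* If $l_j<0$ and $J_j$ converges, then (15) gives $h_j\to-J_j(\infty)/l_j$. So $h_1\to(6-\kappa)/3\kappa\ne0$.

For $\kappa<2$ we have $u_3\propto e^{(2-\kappa)t}$, while for $\kappa>2$ it converges. For $\kappa<4$ we have $2l_2^+<l_3$, so $z_3$ dominates $z_2^2$ and $u_4\propto e^{(4-\kappa)t}$. For $\kappa>4$ all three $h_j$ converge, and their limits do not depend on their initial values.

Collecting the cases gives the first result.

**Result 1.** *Let a solution satisfy (H) at $R=0$. Let it start from a T-model with $a_0\neq4/9$, or from an E-model, with $\bar m^2(0)>0$ small enough. Its large-$t$ behaviour is as follows, up to nonzero constant factors in the decaying entries.*

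| range | $\bar m^2$ | $a_T$ (T-model) | $a_E$ (E-model) |
|---|---|---|---|
| $\kappa\le-2$ | $e^{\kappa t}$ | stays away from 0 | stays away from 0 |
| $-2<\kappa<0$ | $e^{\kappa t}$ | $e^{-2(2+\kappa)t}$ | $e^{-2(2+\kappa)t}$ |
| $\kappa=0$ | $1/t$ | $t^3e^{-4t}$ | $t^4e^{-4t}$ |
| $0<\kappa<2$ | $\to\kappa/(6-\kappa)$ | $e^{-(4-\kappa)t}$ | $e^{-2(2-\kappa)t}$ |
| $2<\kappa<4$ | $\to\kappa/(6-\kappa)$ | $e^{-(4-\kappa)t}$ | stays away from 0 |
| $\kappa>4,\ \kappa\neq6$ | $\to\kappa/(6-\kappa)$ | stays away from 0 | stays away from 0 |

*Thus, for $\kappa\notin\{2,4,6\}$, the parameter $\alpha/M_P^2$ flows to zero exactly when $-2<\kappa<4$ for T-models and $-2<\kappa<2$ for E-models.*

Since $\bar M_P=M_P/\mu$ has a nonzero limit, the same statements hold for $\bar\alpha=\alpha/\mu^2$. The Gaussian point $\bar\alpha=\bar m^2=0$ of [5] is therefore reached for $-2<\kappa\le0$. For $-2<\kappa<0$ its two exponents are $-4-2\kappa$ and $\kappa$, so that $a\,m^4$ tends to a constant.

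The exponents found in [5] do not survive. The generic trajectory given there has constant $\bar M_P$, with $\bar\alpha\propto e^{-2t}$ and $\bar m^2\propto e^{-2t}+O(e^{-6t})$. For $\eta=2$, the first equation in (14) gives

$$
\sigma=\frac{3\dot h_1+48h_1+10}{3h_1+1}=18+O(e^{-2t}).
$$

So (H) holds with $\kappa=-2$, and $d_1\ne0$. By the first case above, $\bar\alpha$ cannot then tend to zero.

### C. The flow of the whole potential

We next construct solutions and control them on a finite field range. Let $\kappa>-2$ with $\kappa\ne0$. Let $\sigma$ and $\eta$ be any continuous functions obeying (H), and let $\rho$ be smooth on a compact interval $I\ni s_*$. We work in the Banach space of functions $h\in C^3(I)$ with $h(s_*)=0$, with norm $\|h\|=\|h_s\|_{C^2}$.

The initial function $h_0$ is arbitrary, subject to $1+6h_0>0$. Choose $K\geq1$ bounding $\|h_0\|$, $(1+6h_0)^{-1}$, $|p(0)|$ and $\|\rho\|_{C^3}$, with curvature measured in a fixed unit. Constants $c$ now depend only on $K,I,\kappa,\omega$ and the coefficient functions. We take $\delta$ and $\mu_0^{-2}$ small in terms of these. Let

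$$
\mathcal O=\{h:\ \|h\|<2K,\ \ 1+6h>1/2K\}.
$$

On $I$, each of $A-5$, $C-1$, $D-6$, $E-1$ and $B(r)-B(r_*)$ is $O(\mu^{-2})$ in $C^2$. By (11), $P$ and $Q$ are affine in $\dot h$, and for $h\in\mathcal O$ the following bounds hold in $C^2$:

- the constant and linear parts of $P-\lambda$ are both $O(\mu^{-2})$;
- the constant part of $Q-q$ is $O(\mu^{-2}+\|h\|)$, and its linear part is bounded.

Integrating (10) from $s_*$ therefore gives

$$
\dot h=\lambda h+q\,\frac{\rho-\rho_*}{\mu^2}+\mathcal L(t,h)\dot h+\mathcal N(t,h),
$$

with

$$
\|\mathcal L\|\le c\mu^{-2},\qquad \|\mathcal N\|\le c\mu^{-2}\left(\|h\|+\mu^{-2}\right).
$$

Both maps are continuous in $t$ and uniformly Lipschitz on $\mathcal O$, because $C^2$ is a Banach algebra and $1+6h$ is bounded below. For large $\mu_0$, the operator $1-\mathcal L$ is inverted by its Neumann series. This yields

$$
\dot h=\lambda h+q\,\frac{\rho-\rho_*}{\mu^2}+\mathcal R(t,h),\qquad
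\|\mathcal R\|\le c\mu^{-2}\left(\|h\|+\mu^{-2}\right), \tag{17}
$$

with $\mathcal R$ again Lipschitz. Equation (17) is an ordinary differential equation in the Banach space, so it has a unique local solution.

Put $\epsilon(t)=\Theta(t)e^{-(2+\kappa)t}$, which satisfies $0<\epsilon\le1+c\delta$. Put also $\nu=\min(2,2+\kappa)$. While $h\in\mathcal O$, variation of constants gives

$$
\|h-\epsilon h_0\|\le c\mu_0^{-2}\int_0^te^{-(2+\kappa)(t-t')}e^{-2t'}dt'\le c\mu_0^{-2}e^{-\nu t}. \tag{18}
$$

We also have

$$
1+6\epsilon h_0=1-\epsilon+\epsilon(1+6h_0)\ge1/K-c\delta .
$$

So $h$ stays a fixed distance inside $\mathcal O$, and the solution exists for all $t\ge0$. By (17) and (18),

$$
\|h\|+\|\dot h\|\le ce^{-\nu t}. \tag{19}
$$

The Lagrangian is recovered from $\chi=\chi_*(1+6h)^{1/6}$, $f_s=\chi\rho_s$ and $\dot f_*=\mu^4(\sigma+B(r_*))$.

*The case $-2<\kappa<0$.* By (17), $\|\partial_t(h/\epsilon)\|\le c\mu_0^{-2}e^{\kappa t}$, which is integrable. With $\ell=e^{-(2+\kappa)t}$ we obtain

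$$
h/\ell\to h_\infty,\qquad \|h_\infty-h_0\|\le c(\delta+\mu_0^{-2}). \tag{20}
$$

Suppose that $\rho(0)=0$, and that $\partial_sh_0\ge1/K$ on a subinterval $I_0\ni0$. The inflaton field is

$$
x=\tfrac16\ln\frac{1+6h(s)}{1+6h(0)}.
$$

By (20), $x/\ell\to\xi(s)=h_\infty(s)-h_\infty(0)$ in $C^3$, and $\xi$ is increasing on $I_0$. Integrating (3) gives $U=M_P^2e^{-2x}\int_0^se^x\rho\,x_s\,ds'$. Therefore

$$
U=M_P^2\,\ell\,\big[W(x/\ell)+o(1)\big],\qquad W(\xi(s))=\int_0^s\rho\,\xi_s\,ds' , \tag{21}
$$

uniformly for $x/\ell$ in compact subsets of the interior of $\xi(I_0)$.

*The case $\kappa>0$.* By (17) and (19), $H=\mu^2h$ obeys

$$
\dot H=(2+\lambda)H+q(\rho-\rho_*)+O(e^{-2t}).
$$

Since $2+\lambda\to-\kappa$, it follows that

$$
\mu^2h\to\frac{6-\kappa}{3\kappa}\,(\rho-\rho_*)\quad\text{in }C^3 . \tag{22}
$$

**Result 2.** *Let $\kappa>-2$ with $\kappa\neq0$, and take any initial data as above. For $\delta$ small and $\mu_0$ large, the untruncated flow has a unique solution on $I$ for all $\mu\ge\mu_0$. If $\kappa<0$, the potential takes the form (21). If $\kappa>0$, the limit (22) holds.*

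Equation (21) is exactly the $\alpha$-attractor form $\alpha m^2\,\mathcal U(\phi/\sqrt\alpha)$, with $\alpha/M_P^2\propto\ell^2\to0$ and $m^2\propto1/\ell$. The initial potential need not be small or belong to any special family. It determines only the profile $W$.

Equation (22) says instead that $F$ becomes quadratic on $I$ to leading order. For $0<\kappa<4$, the vanishing of $a_T$ then describes a decaying ripple on this parabola. The whole potential contracts with its shape retained only in the first case.

### D. Global trajectories

So far $\sigma$ and $\eta$ have been inputs. We now obtain them from a solution defined at all positive curvatures.

Let $f=\mu^4\varphi(r)$ be a fixed function on $r\ge0$, smooth near $r=0$, with $\varphi'(0)\neq0$. It satisfies (H) at $R=0$ with $\delta=0$. If $y$ is its value of $\bar m^2$, the first equation in (14) gives

$$
\kappa=\frac{6y}{1+y}. \tag{23}
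$$

The window of Result 1 is thus $-\frac14<y<2$ for T-models and $-\frac14<y<\frac12$ for E-models.

Assume $\kappa>-2$ and $\kappa\ne0$. Choose any smooth $v(x)=U/M_P^2$ on an interval $I_0=[s_0,s_1]\ni0$, with $v(0)=v_x(0)=0$ and $v_{xx}(0)>0$. On $I_0$ set $\rho=e^s(v_s+2v)$. Extend $\rho$ smoothly to $I=[s_0,s_*]$, so that it is positive and increasing on some $I'=[s_2,s_*]$ with $s_2>s_1$.

We read off $\sigma$, $\eta$ and $p$ from the fixed function at $R=\rho_*$:

$$
\sigma=4\varphi-2r\varphi'-B,\qquad \eta=2-\frac{2r\varphi''}{\varphi'},\qquad p=\varphi',\qquad\text{at } r=\rho_*/\mu^2 .
$$

They obey (H) with $\omega=2$ and $\delta=O(\mu_0^{-2})$.

Let $h^\varphi=O(\mu^{-2})$ be the function $h$ of the fixed function. Let $0\le\psi\le1$ be smooth, equal to 1 on $I_0$ and to 0 on $I'$. We take

$$
h_0=\psi\,\frac{e^{6s}-1}{6}+(1-\psi)\,h^\varphi\big|_{t=0}.
$$

The initial potential on $I_0$ is then $M_P^2v$, and $K$ can be chosen independently of $\mu_0$. Result 2 gives a solution on $I$ for all large $\mu_0$.

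By (11), the equation at a point $s$ involves only values between $s$ and $s_*$. The restriction of the solution to $I'$ therefore solves the same problem as $h^\varphi$. By uniqueness, the two agree for all $t$. Choosing the initial value of $f_*$ to match, we can continue the solution by $\mu^4\varphi$ for $R\geq\rho_*$. It then satisfies every regularity condition at large curvature that $\varphi$ does.

At $R=0$ the two functions entering (H) are $S(0,t)=\sigma+O(\mu^{-2})$ and $\eta+\theta(0,t)$. By (19) they satisfy (H) with the same $\kappa$, and with constants independent of $\mu_0$. The value of $p$ there tends to $\varphi'(0)$. Since $L\propto\mu_0^2$, Result 1 applies when $v$ is a T- or E-model and $\mu_0$ is large.

It remains to supply fixed functions. For pure gravity, (13) reads $\kappa=28-768\pi^2\tilde g_{0*}$ in the normalisation of [7]. The five exact quadratic solutions in eq. (4.2) of that paper give, in the order listed there,

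$$
\kappa=\frac{7-\sqrt{265}}2,\quad \frac{-4-2\sqrt{1489}}{11},\quad \frac{-4+2\sqrt{1489}}{11},\quad \frac{7+\sqrt{265}}2,\quad-\frac{94}3 .
$$

These are approximately $-4.6$, $-7.4$, $6.7$, $11.6$ and $-31.3$. None lies in the window. The quadratic solutions with matter tabulated in [8] have $-1<y<-0.43$ and also lie outside it.

The third pure-gravity solution has $\kappa>4$, so the construction applies to it. The limits of $h_1,h_2,h_3$ are then independent of the initial potential, and hence equal those of the quadratic fixed function. This gives $z_2\to5$, $u_3\to-3$ and $a_E\to2$. As on the fixed function itself, $m^2$ is negative in this limit.

The window can nevertheless be reached. In Appendix B we construct an exact quadratic fixed function for gravity with 450 conformally coupled scalars. It has a positive Newton constant and $\kappa=(13-\sqrt{241})/2\approx-1.26$.

**Result 3.** *Fix any T-model with $a_0\ne4/9$, or any E-model, on any finite field range. For all large $\mu_0$, there are solutions of the untruncated flow that start from this potential, exist for all $\mu\ge\mu_0$, and extend over all $R\geq0$, with the following behaviour.*

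*(a) In the model of Appendix B, $\bar M_P$ tends to a constant, (21) holds, and*

$$
\frac{\alpha}{M_P^2}\propto\mu^{-(17-\sqrt{241})},\qquad \bar m^2\propto\mu^{-(\sqrt{241}-13)/2}.
$$

*(b) In pure gravity, with the endomorphism parameters of the third solution of [7], $u_3\to-3$ and $u_4\to7$. These are the Starobinsky values, whatever the initial $\alpha$.*

## IV. Conclusions

We have followed $\alpha$-attractors through the full $F(R)$ flow equation, with a running Planck mass and no projection onto a finite ansatz. The UV attraction to $\alpha=0$ proposed in [5] does occur. For $-2<\kappa<0$ it is much stronger than linear stability, since an arbitrary potential is driven into $\alpha$-attractor form with $\alpha/M_P^2\to0$. It is also conditional. It requires the fixed-point vacuum energy to lie in an explicit window, and we have constructed global trajectories both inside and outside that window.

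The results concern the single-metric equation (7) with its adaptive cutoff. We make no claim for non-adaptive cutoffs [10], where the terms $\dot f'$ and $\dot f''$ are absent. Results 1 and 2 assume (H). Result 3 does not, but it replaces the plateau by a fixed function beyond a finite, arbitrarily large field range. The borderline values $\kappa=2,4,6$ are not fully classified, and we do not know a pure-gravity fixed function inside the window.

Finally, $\alpha=0$ is not a fixed point in the sense required by asymptotic safety. Throughout the window the dimensionless coupling $h_3$ of the T-model diverges, and for $-2<\kappa<0$ the limit retains a free function $W$. The flow can explain why $\alpha$ is small at high scales, but it does not select the potential.

## Appendix A: Coefficient functions

Multiplying eqs. (3.18) and (3.19) of [7] by $192\pi^2$, and naming the endomorphism parameters as in [5], we have

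$$
\begin{aligned}
A&=5\left[1+(\gamma_1-\tfrac16)r\right]\left[1+(\gamma_1-\tfrac23)r\right],\\
B&=30\,\frac{\left[1+(\gamma_1-\frac16)r\right]\left[1+(\gamma_1-\frac1{12})r\right]}{1+(\gamma_1+\frac16)r}
-\frac{18+\frac92(8\gamma_3+1)r+\left(18\gamma_3^2+\frac92\gamma_3-\frac{19}4\right)r^2}{1+(\gamma_3-\frac14)r},\\
C&=\left[1+(\gamma_2+\tfrac32)r\right]\left[1+(\gamma_2-\tfrac13)r\right]\left[1+(\gamma_2-\tfrac56)r\right],\\
D&=6\left[1+(\gamma_2-\tfrac12)r\right]\left[1+(\gamma_2+\tfrac{11}{12})r\right],\\
E&=1+(\gamma_2-\tfrac13)r .
\end{aligned}
$$

In pure gravity $B(0)=12$.

## Appendix B: A fixed function inside the window

The method of cancelling poles by a choice of endomorphisms is that of [6–8]. We add $N$ conformally coupled scalars, with the optimised cutoff on $\Delta=-\nabla^2+R/6$, and evaluate their trace by the heat kernel [15]. Each contributes

$$
\mathrm{Tr}\,\theta(\mu^2-\Delta)=\frac1{16\pi^2}\int\!\sqrt g\,\Big(\frac{\mu^4}2-\frac{R^2}{2160}\Big),
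$$

where $\theta$ here is the step function. This adds $N(6-r^2/180)$ to $B$.

For $\varphi=g_0+g_1r+g_2r^2$ and $y=g_1/6g_2$, eq. (7) becomes

$$
4g_0+2g_1r=\frac{2A}{1+r/3y}+B+\frac{D}{1+y+\gamma_2r}.
$$

Put $\beta=\frac56+\frac1{3y}$ and $w=1+\beta r$, and choose

$$
\gamma_1=\beta-\tfrac16,\qquad \gamma_2=(1+y)\beta,\qquad \gamma_3=\tfrac14,\qquad N=450 .
$$

The ghost term in $B$ is then $-18-\frac{27}2r+\frac52r^2$. Its $r^2$ part cancels that of the scalars. The right-hand side reduces to

$$
10\Big(w-\frac r3\Big)+\frac{30}{w}\Big(w-\frac r3\Big)\Big(w-\frac r4\Big)+2682-\frac{27}2r
+\frac{6\left[w+(y\beta-\frac12)r\right]\left[w+(y\beta+\frac{11}{12})r\right]}{(1+y)\,w}.
$$

This is a linear function of $r$ plus

$$
\frac{5\,(10y^2+19y+3)}{12(1+y)}\;\frac{r^2}{w}.
$$

The last term vanishes for $y=(\sqrt{241}-19)/20\approx-0.174$. The equation then holds identically, with

$$
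4g_0=2722+\frac6{1+y},\qquad
2g_1=40\beta-\frac{103}3+\frac{6\left(\beta+2y\beta+\frac5{12}\right)}{1+y},\qquad g_2=\frac{g_1}{6y}.
$$

Since $\beta\approx-1.085$, we have $g_1\approx-39.9<0$, which is a positive Newton constant. The values $\gamma_1\approx-1.25$, $\gamma_2\approx-0.90$ and $\gamma_3=\frac14$ satisfy the bounds $\gamma_1<\frac23$, $\gamma_2<\frac56$, $\gamma_3<\frac34$ of [7]. With $B(0)=2712$, both (13) and (23) give $\kappa=(13-\sqrt{241})/2$.
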